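\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{A Newlander--Nirenberg theorem for several Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

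\begin{document}
\maketitle
\tableofcontents

\section{Preface}

Holomorphic functions can be studied on manifolds, and the theorem of Newlander and Nirenberg \cite{NN} says on which ones. If a system of Cauchy--Riemann equations with variable coefficients has the same compatibility conditions as the standard system, then it is locally the standard system. The purpose of this paper is to find the corresponding theorem in Clifford analysis.

There, the Cauchy--Riemann operator is replaced by the {\it Dirac operator in $k$ variables}. It acts on spinor valued functions on $(\R^n)^k$ and has components $D_i=\sum_a\gamma_a\,\partial/\partial y_{ia}$, where $\gamma_a$ are the Clifford generators. Because $D_i^2$ is scalar, the equations $D_i\psi=\varphi_i$ can be solved only if
\begin{equation}\label{flat}
D_iD_i\varphi_j-D_jD_i\varphi_i=0,
\end{equation}
and similarly for linear combinations of the $D_i$. These conditions begin the {\it Dirac complex}, the analogue of the Dolbeault complex (see \cite{CSSS}). For $n=4$, this complex exists on quaternionic manifolds \cite{Salamon,Baston}.

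For general $n$, Franek \cite{Franek} proposed the parabolic geometry modelled on $G/P$, where $G=\Spin(n+k,k)$ and $P$ fixes an isotropic $k$-plane. The space $G/P$ has dimension $kn+\binom k2$. It carries a $G$-invariant operator $\DD$, which becomes the Dirac operator in $k$ variables on sections that are constant in the $\binom k2$ extra directions. Sala\v c \cite{Sa1,Sa2,Sa3} extended $\DD$ to a complex for even $n\ge2k$ and showed that this complex descends to a resolution on $(\R^n)^k$. These results concern the homogeneous model. Franek mentions the curved case and leaves it open. As far as I know, it has not been determined for any $n\ge5$ which manifolds carry a Dirac complex.

We consider arbitrary operators
$$D_i=\sum_a\gamma_aX_{ia}+Z_i,\qquad i=1,\dots,k,$$
where the $X_{ia}$ are independent bracket generating vector fields on a manifold $M$ of any dimension, and the $Z_i$ are matrix functions containing no mass term. No connection, symmetry or analyticity is assumed. We call $D$ {\it integrable} if (\ref{flat}) remains a compatibility condition after adding terms of lower order.

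The main result is Theorem \ref{main}. For $n\ge5$ and $k\ge3$ it says that {\it $D$ is integrable if and only if it is locally the reduction of Franek's operator $\DD$ by a subalgebra $\h\subset\so(n+k,k)$ and a character of $\h$.} The subalgebra and the character are unique up to conjugation. So the group $\Spin(n+k,k)$ is forced by the compatibility conditions alone, and $\DD$ is the universal integrable system of $k$ Dirac operators. It follows that integrable operators are real analytic and depend locally on finitely many parameters. It also follows that a curved parabolic geometry of type $(G,P)$ never carries a Dirac complex. On the other hand, some non-Euclidean manifolds of dimension $kn$ do carry one, including compact ones.

For $k=2$ the same statement holds if $\dim M>2n$. If $\dim M=2n$, it holds exactly when a certain $2$-form is conformally closed, and Example \ref{exotic} shows that this is not automatic. The integrable operators that violate this condition are not classified here.

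If $n$ is even or $n\ge2k$, we prove further that integrability is equivalent to the existence of the whole Dirac complex, and to the existence of as many local solutions as on $(\R^n)^k$ (Theorem \ref{complex}). For odd $n<2k$, we prove only that integrability is necessary for these two properties.

The closest earlier work is that of Cahen and Schwachh\"ofer \cite{CaSch}. They showed that special symplectic connections, among them the torsion-free connections with holonomy $\mathrm{SL}(2,\R)\cdot\mathrm{SO}(n)$, are local quotients of homogeneous contact manifolds by one vector field. \v Cap and Sala\v c \cite{CaSa} developed this into a theory of parabolic contactification and pushed invariant complexes down to the quotients. In our setting this is the geometry of the case $k=2$, $\dim M=2n$, once a torsion-free connection is given. The idea of recovering a parabolic geometry on a principal bundle over $M$ comes from these papers. Here the structure equations have to be extracted from the operator, the geometry is not contact for $k\ge3$, and the structure group of the bundle is unknown in advance and may be non-abelian.

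The paper is organized as follows. The second section collects the background and states the main theorem. In the third section, we show that integrability determines the form of the brackets of the $X_{ia}$. In the fourth section, we construct a principal bundle over $M$ and identify it locally with $G/P$. The fifth section treats the terms of order zero and completes the proof. The sixth section is about solutions and the Dirac complex, and the seventh contains examples.

\section{Introduction}

Throughout, $k\ge2$ and $n\ge5$. All objects are smooth, and we shrink neighborhoods without comment.

\subsection{Spinors and isotropic subspaces}
Let $E=\R^k$, and let $V=\R^n$ with orthonormal basis $v_1,\dots,v_n$. The scalar product $\br{\ ,\ }$ is extended bilinearly to $V_\C$. Clifford multiplication satisfies $\gamma(v)^2=-\br{v,v}$, and $\gamma_a:=\gamma(v_a)$. For $n$ odd, $S=S'$ is the space of spinors. For $n$ even, $S=S^+$ and $S'=S^-$.

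Put $m=\lfloor n/2\rfloor$. A nonzero $s\in S$ is {\it pure} if the isotropic space $R_s=\{v\in V_\C:\gamma(v)s=0\}$ has dimension $m$. The spaces $R_s$ will be called {\it admissible}. They are all the maximal isotropic subspaces for $n$ odd, and one of the two families of them for $n$ even. The pure spinors form an irreducible cone that spans $S$, and $R_s$ determines $s$ up to a multiple. If $\bar R$ is an isotropic subspace dual to $R_s$, the full spinor space is $\Lambda\bar R$, with $s=1$ and with $R_s$ acting by contractions.

\begin{lemma}\label{spin}
\begin{enumerate}
\item[(a)] A bilinear form on $V_\C$ that vanishes on $R\times R$ for all admissible $R$ is a multiple of $\br{\ ,\ }$.
\item[(b)] A real $3$-form that vanishes on $R\times R\times R^\perp$ for all admissible $R$ is zero.
\item[(c)] Let $Z\in\Hom(S,S')$, with $\mathrm{tr}\,Z=0$ if $n$ is odd. If $\gamma(r')\gamma(r)Zs=0$ for all pure $s$ and all $r,r'\in R_s$, then $Z\in\gamma(V_\C)$.
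\item[(d)] If $Q\in\mathrm{End}(S)$ and $\gamma(r)Qs=0$ for all pure $s$ and all $r\in R_s$, then $Q$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The modules $S^2_0V_\C$ and $\Lambda^2V_\C$ are irreducible. Since $m\ge2$, they are spanned by the spaces $S^2R$ and $\Lambda^2R$, respectively.

(b) The space $R\wedge R\wedge R^\perp$ is nonzero, and $\Lambda^3V_\C$ is irreducible for $n\ne6$. For $n=6$ it has two irreducible summands, and complex conjugation interchanges them.

(c) The module $\Hom(S,S')$ is the direct sum of the images of $\Lambda^jV_\C$, where $0\le j\le m$, and $j$ is odd if $n$ is even. These images are irreducible and pairwise inequivalent. The maps with the stated vanishing property form a submodule. For $j\ge2$, it does not contain $\gamma(\bar r_1)\cdots\gamma(\bar r_j)$ with independent $\bar r_i\in\bar R$. The summand $j=0$ is excluded by the trace condition.

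(d) Every pure spinor is an eigenvector of $Q$. The cone of pure spinors is irreducible, so it lies in one eigenspace.
\end{proof}

\subsection{The parabolic geometry}\label{par}
Let $G$ be the identity component of $\Spin(n+k,k)$ and $P$ the stabilizer of an isotropic $k$-plane. The Lie algebra is graded, $\g=\g_{-2}\oplus\dots\oplus\g_2$, and the Levi factor is $G_0=\mathrm{GL}^+(E)\times\Spin(n)$. We write $\g^j=\bigoplus_{i\ge j}\g_i$ and
$$\m:=\g_{-1}=E\otimes V,\qquad \z:=\g_{-2}=\Lambda^2E,\qquad \g_-=\m\oplus\z.$$
The bracket $\omega:\Lambda^2\m\to\z$ is $\omega(e\otimes v,f\otimes v')=\br{v,v'}\,e\wedge f$. The map
$$\kappa:\Lambda^3\m\to\z\otimes\m,\qquad u\wedge u'\wedge u''\mapsto\cyc\omega(u,u')\otimes u''$$
is surjective. Indeed, for a unit vector $v\perp v'$ it sends $(e\otimes v)\wedge(f\otimes v)\wedge(e'\otimes v')$ to $(e\wedge f)\otimes(e'\otimes v')$.

We give weight $1$ to $\m$ and weight $2$ to $\z$, and denote by $\partial$ the differential of Lie algebra cohomology.

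\begin{lemma}\label{kostant}
The space $H^3(\g_-,\R)$ is concentrated in weight $3$. For $q=1,2$, the space $H^q(\g_-,\g)$ is concentrated in homogeneities $\le q-1$.
\end{lemma}

\begin{proof}
For a root $\beta$ of $\g_j$, put $|\beta|=j$. We use Kostant's theorem (\cite{Kostant}, \cite[Section 3.3]{CaSl}). The components of $H^q$ are indexed by the elements $w$ of the Weyl group for which $\Phi_w=\{\beta>0:w^{-1}\beta<0\}$ consists of $q$ roots of $\g^1$. The component of $H^q(\g_-,\C)$ has weight $\sum_{\Phi_w}|\beta|$. The component of $H^q(\g_-,\g_\C)$ has homogeneity $\sum_{\Phi_w}|\beta|-|w\theta|$, where $\theta=\epsilon_1+\epsilon_2$ is the highest root.

Suppose that $\Phi_w$ contains a root $\epsilon_i+\epsilon_j$ of $\g_2$. Then it meets each of the $n$ disjoint pairs $\{\epsilon_i+\nu,\epsilon_j-\nu\}$, where $\nu$ is a weight of $V$, and so $q>n$. Hence $\sum_{\Phi_w}|\beta|=q$ for $q\le3$. For $q=1,2$, the element $w$ is $s_k$ or $s_ks_{k\pm1}$. It permutes the $\epsilon_i$ and moves only one of them out of $\{\epsilon_1,\dots,\epsilon_k\}$. Therefore $|w\theta|\ge1$.
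\end{proof}

By a {\it flag structure} we mean a distribution with symbol algebra $\g_-$, together with a reduction of its graded frame bundle to $G_0$. We use the following facts from \cite[Theorems 3.1.12, 3.1.14 and Proposition 1.5.2]{CaSl}. Since $H^1(\g_-,\g)$ vanishes in positive homogeneity, flag structures are equivalent to regular normal Cartan geometries of type $(G,P)$. The lowest homogeneous component of the curvature is harmonic, so it is a cocycle and it vanishes if it is a coboundary. If the curvature vanishes, the structure is locally isomorphic to $G/P$. Local automorphisms of $G/P$ come from $G$, and so infinitesimal ones come from $\g$.

\subsection{Several Dirac operators on a manifold}
\begin{definition}
A {\it $k$-Dirac operator} on a manifold $M$ is a family of operators $D_e:C^\infty(M,S)\to C^\infty(M,S')$, linear in $e\in E$, of the form
$$D_e=\hat D_e+Z_e,\qquad \hat D_e=\sum_a\gamma_aX(e\otimes v_a).$$
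Here $X$ is a linear map from $\m$ to real vector fields, injective at each point, and the distribution $\cH=X(\m)$ is bracket generating. The function $Z_e$ has values in $\Hom(S,S')$. For $n$ odd we require $\mathrm{tr}\,Z_e=0$, that is, there is no mass term.
\end{definition}

The bracket condition is empty if $\dim M=kn$. We regard $D$ as one operator with values in $E^*\otimes S'$ and with components $D_1,\dots,D_k$. A {\it gauge transformation} replaces $D_e$ by $g^{-1}\circ D_{Ae}\circ g$, where $A:M\to\mathrm{GL}^+(E)$ and $g:M\to\C^\times\cdot\Spin(n)$. The result is again a $k$-Dirac operator, because products of one or three $\gamma_a$ are trace-free. Two operators are {\it equivalent} if they differ by a gauge transformation and a diffeomorphism.

The operators $\hat D_e$ act on spinors of either chirality, so we can define
$$C_{e,f}:=\hat D_e\hat D_eD_f-\hat D_f\hat D_eD_e .$$

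\begin{definition}
The operator $D$ is {\it integrable} if, for all $e,f\in E$, we have $C_{e,f}=\sum_iA_iD_i$ for some differential operators $A_i$ of order at most one.
\end{definition}

If $k=2$ and $\dim M=2n$, then $\z\simeq\R$, and the frame $X$ turns $\omega$ into a $2$-form on $M$. We shall need the following condition, which is empty in all other cases.
\begin{equation}\tag{C}
\parbox{0.8\textwidth}{If $k=2$ and $\dim M=2n$, then locally $\omega$ becomes closed after multiplication by a nowhere vanishing function.}
\end{equation}

Let $\pi:\tilde M\to M$ be a submersion. A {\it lift} of $D$ is a $k$-Dirac operator $\tilde D$ on $\tilde M$ whose vector fields project to the $X(u)$ and whose terms of order zero are $\pi^*Z_e$. It satisfies $\tilde D\pi^*=\pi^*D$ and $\tilde C_{e,f}\pi^*=\pi^*C_{e,f}$.

\subsection{The model operator and its reductions}
Identify $N=\exp\g_-$ with the big cell in $G/P$, with origin $o$. Let $L_b$ be the left invariant vector field given by $b\in\g_-$. The model operator is
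$$\DD_e=\sum_a\gamma_aL_{e\otimes v_a}.$$
It is the local form of a $G$-invariant operator between bundles associated to $G_0$-modules (\cite[Sections 4.4, 4.5]{Franek}; see also \cite{Sa1}). Let $\zeta\mapsto\zeta^\sharp$ be the action of $\g$ by vector fields. Then $\g$ acts on the source and on the target of $\DD$ by operators $\cL_\zeta$ and $\cL'_\zeta$. Each of them is $\zeta^\sharp$ plus a matrix function, and $\DD\cL_\zeta=\cL'_\zeta\DD$.

Let $\h\subset\g$ be a subalgebra with $\h\cap\g^{-1}=0$, and let $\chi:\h\to\C$ be a character. Near $o$, the algebra $\h$ acts freely, and the tangent spaces of its orbits meet $\cH$ only in zero. Choose an $\h$-invariant local section of the $G_0$-bundle and a nowhere vanishing function $t$ with $\zeta^\sharp t=\chi(\zeta)t$ for $\zeta\in\h$. These define a gauge transformation that turns both $\cL_\zeta-\chi(\zeta)$ and $\cL'_\zeta-\chi(\zeta)$ into $\zeta^\sharp$. In the new gauge, $\DD$ commutes with all $\zeta^\sharp$, $\zeta\in\h$. It is therefore a lift of a $k$-Dirac operator on the local space of orbits.

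We call this operator the {\it reduction} $\DD^{\h,\chi}$. It is the restriction of $\DD$ to the functions satisfying $\cL_\zeta\psi=\chi(\zeta)\psi$ for $\zeta\in\h$. Two gauge transformations with the above property differ by one that is constant along the orbits, so the reduction is well defined up to equivalence.

\begin{theorem}\label{main}
Let $n\ge5$, $k\ge2$, and let $D$ be a $k$-Dirac operator on $M$. The following are equivalent.
\begin{enumerate}
\item $D$ is integrable and satisfies {\rm(C)}.
\item The germ of $D$ at each $x\in M$ is equivalent to the germ of some $\DD^{\h,\chi}$ at the image of $o$.
\end{enumerate}
The germ at $x$ determines the pair $(\h,\chi)$ uniquely up to conjugation by $P$.
\end{theorem}

The proof occupies the next three sections.

\section{The integrability condition}

\subsection{A pointwise form of the condition}
For $x\in M$, let $D^x$ be the constant coefficient operator on $T_xM$ obtained by freezing $\hat D$. In suitable linear coordinates $(y_1,\dots,y_k,y')$, with $y_i\in V$, it is the Euclidean operator, and the $y'$ are parameters.

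\begin{lemma}\label{linear}
Each $E^*\otimes S'$-valued homogeneous polynomial $\varphi$ of degree $0$ or $1$ on $T_xM$ is in the image of $D^x$. Consequently, the bundle map $j^2\psi\mapsto j^1(D\psi)$ is surjective. If $D\psi(x)=0$, we can achieve $j^1_x(D\psi)=0$ without changing $j^1_x\psi$.
\end{lemma}

\begin{proof}
We may assume that only $\varphi_1$ is nonzero. If $\varphi_1$ depends only on $y_1$ and $y'$, we use that $-(D^x_1)^2$ is the Laplacian in $y_1$, which is surjective on polynomials.

It remains to treat $\varphi_1=\br{y_j,r}\sigma$, with $j\ne1$, $r\ne0$ isotropic and $\sigma\in S'$. If $s\in S$ and $\gamma(r)s=0$, the image of $\br{y_j,r}\br{y_1,v}s$ has first component $\br{y_j,r}\gamma(v)s$, and its other components vanish. Such spinors $\gamma(v)s$ span $S'$. Indeed, choose $\bar r$ with $\br{r,\bar r}=-\frac12$ and a unit vector $v\perp r$. Then
$$\sigma=\gamma(\bar r)\bigl(\gamma(r)\sigma\bigr)-\gamma(v)\bigl(\gamma(v)\gamma(r)\gamma(\bar r)\sigma\bigr),$$
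and $\gamma(r)$ annihilates both spinors in parentheses.
\end{proof}

\begin{lemma}\label{point}
The operator $D$ is integrable if and only if, for all $x,\psi,e,f$,
\begin{equation}\label{I}
j^1_x(D\psi)=0\quad\Longrightarrow\quad C_{e,f}\psi(x)=0 .
\end{equation}
For given $x$ and $\psi$, the validity of {\rm(\ref{I})} for all $e,f$ is preserved by equivalences.
\end{lemma}

\begin{proof}
The principal symbol of $\hat D_e^2$ is scalar, so $C_{e,f}$ has order at most two. It factors through the surjection $j^2\psi\mapsto j^1(D\psi)$ exactly when it vanishes on the kernel.

Let $j_x^1(D\psi)=0$, and let $\varphi$ be the quadratic Taylor term of $D\psi$. Then $C_{e,f}\psi(x)=D^x_eD^x_e\varphi_f-D^x_fD^x_e\varphi_e$. A gauge transformation acts on $D^x$ and $\varphi$ only through $A(x)$ and $g(x)$. It therefore preserves the vanishing of all these expressions.
\end{proof}

\subsection{The symbol of $C_{e,f}$}
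Put $c(u,u')=[X(u),X(u')]_x$. For a complex covector $\xi$ at $x$, define $\xi_e\in V_\C$ by $\br{\xi_e,v}=\xi(X(e\otimes v))$. For $e,f\in E$, define $w\in V_\C$ by
\begin{equation}\label{w}
\br{w,v}=\xi\bigl(c(e\otimes\xi_e,f\otimes v)\bigr)-\xi\bigl(c(e\otimes\xi_f,e\otimes v)\bigr).
\end{equation}
We call $(\xi,s)$ a {\it characteristic pair} if $s$ is pure and $\xi_e\in R_s$ for all $e$.

\begin{lemma}\label{symbol}
If $D$ is integrable, every characteristic pair satisfies
\begin{equation}\label{sym}
2\gamma(w)s+\gamma(\xi_f)\gamma(\xi_e)Z_es=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $X_{ea}=X(e\otimes v_a)$. We have
$$C_{e,f}=[\hat D_e^2,\hat D_f]+\hat D_e^2Z_f-\hat D_f\hat D_eZ_e,\qquad
\hat D_e^2=-\sum_aX_{ea}^2+\tfrac12\sum_{a,b}\gamma_a\gamma_b[X_{ea},X_{eb}].$$
For a $2$-form $\beta$ on $V_\C$, the Clifford relations give
\begin{equation}\label{cl}
\Bigl[\tfrac12\sum_{a,b}\beta(v_a,v_b)\gamma_a\gamma_b,\ \gamma(v)\Bigr]=2\sum_b\beta(v,v_b)\gamma_b .
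\end{equation}
So the second order symbol of $C_{e,f}$ at $\xi$ is
$$-2\gamma(w)-\br{\xi_e,\xi_e}Z_f-\gamma(\xi_f)\gamma(\xi_e)Z_e .$$
Choose a function $t$ with $t(x)=0$, $dt(x)=\xi$, and a function $\psi_0$ with $\psi_0(x)=s$. Then $\psi=\frac12t^2\psi_0$ satisfies $j_x^1(D\psi)=0$, and (\ref{I}) gives (\ref{sym}).
\end{proof}

If $\xi_e,\xi_f\in R_s$ are linearly dependent, then $\gamma(\xi_f)\gamma(\xi_e)=0$, and so $w\in R_s$. For characteristic pairs we thus obtain a condition on the brackets alone:
\begin{equation}\label{dep}
\xi_e\wedge\xi_f=0\quad\Longrightarrow\quad\br{w,v}=0\ \text{ for all }v\in R_s^\perp .
\end{equation}

\subsection{Structure equations}
For a linear map $\Gamma:\m\to\g_0$, extended by zero on $\z$, we have $\partial\Gamma(u,u')=\Gamma(u)u'-\Gamma(u')u$.

\begin{theorem}\label{structure}
Let $D$ be integrable and satisfy {\rm(C)}. Then locally there are a function $\Gamma:M\to\Hom(\m,\g_0)$ and an extension of $X$ to a linear map from $\g_-$ to vector fields such that
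\begin{equation}\label{str}
[X(u),X(u')]=X\bigl(\partial\Gamma(u,u')+\omega(u,u')\bigr),\qquad u,u'\in\m .
\end{equation}
\end{theorem}

\begin{proof}
Choose a trivialized complement $W$ of $\cH$ and write $c=X\circ c'+c''$, where $c''$ has values in $W$. Then (\ref{str}) is a linear system with constant coefficients for $\Gamma$ and $X|_\z$. It therefore suffices to solve it at each point.

Let $R$ be admissible, $r,r'\in R$ and $\lambda\in E^*$. Take $\xi$ with $\xi_e=\lambda(e)r$ for all $e$, and with arbitrary values on $W$. By (\ref{dep}),
\begin{equation}\label{rank1}
\lambda(e)\,\xi\bigl(c(e\otimes r,f\otimes r')\bigr)=\lambda(f)\,\xi\bigl(c(e\otimes r,e\otimes r')\bigr).
\end{equation}
Take $\lambda(e)=1$, $\lambda(f)=0$ and vary $\xi|_W$. We get $c''(e\otimes r,f\otimes r')=0$ for independent $e,f$, hence for all $e,f$. By Lemma \ref{spin}(a), $c''$ factors through $\omega$.

From now on $\xi|_W=0$. Define trilinear forms on $V$ by
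$$c^\lambda_{ef}(v,v',v'')=\br{(\lambda\otimes1)\,c'(e\otimes v,f\otimes v'),v''}=-c^\lambda_{fe}(v',v,v'').$$
A trilinear form is the sum of a trace part, a trace-free symmetric part, a trace-free part of mixed symmetry and an alternating part. For $n\ge5$, these four $\mathrm{SO}(n)$-modules have no common irreducible constituent. Condition (\ref{dep}) is linear and $\mathrm{SO}(n)$-invariant, so each of the four parts of $c'$ satisfies it. We treat them in turn, keeping the notation $c^\lambda_{ef}$.

(a) {\it The trace part.} The term containing $\br{v,v'}$ factors through $\omega$. The terms containing $\br{v',v''}$ and $\br{v,v''}$ add up to $\partial\Gamma$ for some $\Gamma$ with values in $\mathfrak{gl}(E)$.

(b) {\it The symmetric part.} It is skew in $e,f$, so (\ref{rank1}) gives $\lambda(e)c^\lambda_{ef}(r,r,r)=0$ for all isotropic $r$. Hence this part vanishes.

(c) {\it The mixed part.} Let $Y$ be the module of trace-free forms that are skew in the last two arguments and have zero cyclic sum. Its complexification is irreducible. There are unique $t^\lambda_{ef}\in Y$ with
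$$c^\lambda_{ef}(v,v',v'')=t^\lambda_{ef}(v,v',v'')-t^\lambda_{fe}(v',v,v'').$$
Equation (\ref{rank1}) reads $\lambda(e)\,t^\lambda_{ef}(r,r',r)=\lambda(f)\,t^\lambda_{ee}(r,r',r)$. The tensors $r\otimes(r'\wedge r)$ span $Y_\C$, so $\lambda(e)t^\lambda_{ef}=\lambda(f)t^\lambda_{ee}$. By continuity, $t^\lambda_{ef}=0$ whenever $\lambda(f)=0$. Hence $t^\lambda_{ef}=\lambda(f)t_e$ with $t_e$ linear in $e$. So this part is $\partial\Gamma$, where $\Gamma:\m\to\so(V)$ is given by
\begin{equation}\label{Gamma}
\br{\Gamma(e\otimes v)v',v''}=t_e(v,v',v'').
\end{equation}

(d) {\it The alternating part.} It is symmetric in $e,f$. We claim that
\begin{equation}\label{alt}
c^\lambda_{ee}=0\quad\text{whenever}\quad\lambda(e)=0 .
\end{equation}
A quadratic map $E\to E$ that sends each $e$ into $\R e$ is a linear form times the identity. So (\ref{alt}) implies $c^\lambda_{ef}=\lambda(f)t_e+\lambda(e)t_f$ for some $3$-forms $t_e$. This is again $\partial\Gamma$, with $\Gamma$ given by (\ref{Gamma}).

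To prove (\ref{alt}), let first $k\ge3$, and let $e,\lambda$ be nonzero with $\lambda(e)=0$. Choose $f\in E$ and $\mu\in E^*$ with $\mu(e)=\lambda(f)=0$ and $\mu(f)=1$. Take $\xi_{e'}=\mu(e')r+\lambda(e')r'$ for all $e'$. Then $\xi_e=0$ and $\xi_f=r$, so (\ref{dep}) gives $c^\lambda_{ee}(r,v,r')=0$ for $v\in R^\perp$. Lemma \ref{spin}(b) applies.

Now let $k=2$. Suppose that a closed $2$-form $\Omega$ restricts on $\cH$, near $x$, to a nowhere vanishing multiple of $\omega$. The form $\omega$ vanishes on $e\otimes V$, so the brackets of the fields $X(e\otimes v)$ lie in $\cH$. Evaluating $d\Omega=0$ on three such fields gives
$$\cyc\omega\bigl(c'(e\otimes v,e\otimes v'),e\otimes v''\bigr)=0,$$
and this is (\ref{alt}). If $\dim M=2n$, the form $\Omega$ exists by (C). If $\dim M>2n$, the points where $c''\ne0$ are dense, because $\cH$ is bracket generating. Near such a point take $\Omega=d\eta$, where $\eta$ annihilates $\cH$ and $\eta\circ c''\ne0$. Then (\ref{alt}) holds everywhere by continuity.
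\end{proof}

\section{Reconstruction of the parabolic geometry}

\subsection{The missing directions}
The fields $X(b)$, $b\in\g_-$, are in general linearly dependent. We make them independent by passing to a principal bundle.

\begin{theorem}\label{bundle}
Assume {\rm(\ref{str})}. Then locally there are a Lie group $H$ and an $H$-invariant frame $\tilde X:\g_-\to T\tilde M$ on $\tilde M=M\times H$ that projects to $X$ and satisfies {\rm(\ref{str})} with the same $\Gamma$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the $C^\infty(M)$-module spanned by the $X(b)$, $b\in\g_-$. The Jacobi identity and (\ref{str}) give $\cyc[X(\omega(u,u')),X(u'')]\in\mathcal A$. Since $\kappa$ is surjective, $[X(\z),X(\m)]\subset\mathcal A$. So $\mathcal A$ is stable under brackets with $X(\m)$, and it contains all iterated brackets of these fields. Hence $X:M\times\g_-\to TM$ is surjective. Its kernel $K$ is a vector bundle, and $K\cap\m=0$.

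Choose a skew bracket $\{\ ,\ \}$ on $C^\infty(M,\g_-)$ such that
$$\{b,tb'\}=t\{b,b'\}+(X(b)t)\,b',\qquad X\{b,b'\}=[X(b),X(b')]$$
for all functions $t$, and such that $\{u,u'\}=\partial\Gamma(u,u')+\omega(u,u')$ for constant $u,u'\in\m$. This is possible because $X$ is surjective. The expression $J(b,b',b'')=\cyc\{\{b,b'\},b''\}$ is $C^\infty(M)$-trilinear and has values in $K$. We will correct the bracket until $J=0$.

In what follows, all arguments are constant and homogeneous. Note that $\{b,b'\}-[b,b']$ has only components of weight smaller than the total weight of $b$ and $b'$. Suppose that $J$ vanishes on triples of total weight less than $l$, where $l\ge3$. Let $J_l$ be its restriction to triples of weight $l$. Add to the bracket a $K$-valued $2$-cochain $\beta$ of weight $l$. This does not change the bracket on $\Lambda^2\m$. Nor does it change $J$ in weights less than $l$. It changes $J_l$ by $\cyc\beta([b,b'],b'')$, that is, by $-\partial\beta$. So it suffices to show that $J_l$ is a coboundary in $\Lambda\g_-^*\otimes K$, where $\g_-$ acts trivially on $K$.

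For $l=3$, this means that $J_3$ vanishes on $\ker\kappa$. Since $\g_0$ acts on $\g_-$ by derivations, we have, modulo $\m$,
$$J(u,u',u'')\equiv\cyc\Bigl(\Gamma(u'')\,\omega(u,u')+\{\omega(u,u'),u''\}\Bigr).$$
The right side depends only on $\kappa(u\wedge u'\wedge u'')$. Thus $J_3(\ker\kappa)\subset K\cap\m=0$.

For $l\ge4$, we use the identity
$$\sum_i(-1)^i\{b_i,J(\dots\hat b_i\dots)\}+\sum_{i<j}(-1)^{i+j}J(\{b_i,b_j\},\dots\hat b_i\dots\hat b_j\dots)=0,$$
which holds for every skew bracket. Let $b_0,\dots,b_3$ have total weight $l$. Then the first sum vanishes and the second one is $\partial J_l(b_0,\dots,b_3)$. By Lemma \ref{kostant}, the cocycle $J_l$ is a coboundary.

In each step, $\beta$ can be chosen smooth by fixing a right inverse of $\partial$ on its image. After the step $l=6$ we have $J=0$. Now $M\times\g_-$ is a transitive Lie algebroid. Over a contractible base, such an algebroid is isomorphic to the algebroid of invariant vector fields on a trivial principal bundle $M\times H$ (\cite[Section 8.2]{Mackenzie}). The constant sections give the frame $\tilde X$.
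\end{proof}

\subsection{Flatness}
By (\ref{str}), the distribution $\tilde X(\m)$ has symbol algebra $\g_-$. So the frame $\tilde X$ defines an $H$-invariant flag structure on $\tilde M$.

\begin{theorem}\label{flatness}
This flag structure is locally isomorphic to $G/P$.
\end{theorem}

\begin{proof}
Lift the frame $\tilde X$ to a local section of the Cartan bundle. Let $\vartheta$ be the pullback of the normal Cartan connection by this section. For $b\in\g_j$, $j<0$, we have
$$\vartheta(\tilde X(b))\equiv b+\phi(b)\pmod{\g^{j+2}},$$
where $\phi$ is a function with values in the $1$-cochains of homogeneity one. Let $\mathcal K_1$ be the component of homogeneity one of the curvature $d\vartheta+\frac12[\vartheta,\vartheta]$. For $u,u'\in\m$, equation (\ref{str}) gives
$$\mathcal K_1(u,u')=-\partial\Gamma(u,u')-\phi(\omega(u,u'))+[\phi(u),u']+[u,\phi(u')]=\partial(\phi-\Gamma)(u,u').$$
So $\tau=\mathcal K_1-\partial(\phi-\Gamma)$ is a cocycle that vanishes on $\Lambda^2\m$. On $\Lambda^3\m$, the cocycle equation reads $\tau\circ\kappa=0$, so $\tau$ vanishes on $\z\otimes\m$. On $\Lambda^2\z$, it has values in $\g_{-3}=0$.

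Thus $\mathcal K_1$ is a coboundary, and hence zero. By Lemma \ref{kostant} there is no cohomology of higher homogeneity, so the whole curvature vanishes.
\end{proof}

We identify a neighborhood of a chosen point of $\tilde M$ with a neighborhood of $o$ in $N$. The generators of the action of $H$ are infinitesimal automorphisms. They are therefore the fields $\zeta^\sharp$ for $\zeta$ in a subalgebra $\h\subset\g$. The action is free and $K\cap\m=0$, so $\h\cap\g^{-1}=0$.

\section{Description of the operator}

\subsection{Two properties of the model}
For a complex $1$-form $\alpha$ on an open subset of $N$, put
$$\nabla_b=L_b+\alpha(L_b),\qquad F(b,b')=d\alpha(L_b,L_{b'}),\qquad D^\alpha_e=\sum_a\gamma_a\nabla_{e\otimes v_a}.$$

\begin{lemma}\label{twist}
The operator $[(D^\alpha_e)^2,D^\alpha_f]+2\nabla_{e\wedge f}D^\alpha_e$ has order at most one, and it vanishes for $\alpha=0$. Its first order symbol is $-2\gamma(q)$, where
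$$\br{q,v}=F(e\otimes\xi_e,f\otimes v)-F(e\otimes\xi_f,e\otimes v).$$
\end{lemma}

\begin{proof}
We have $[\nabla_b,\nabla_{b'}]=\nabla_{[b,b']}+F(b,b')$. In abbreviated notation, this gives $(D^\alpha_e)^2=-\sum_a\nabla_{ea}^2+\frac12\sum_{a,b}F_{ea,eb}\gamma_a\gamma_b$. It also gives
$$[\nabla_{ea}^2,\nabla_{fb}]=2\delta_{ab}\nabla_{e\wedge f}\nabla_{ea}+2F_{ea,fb}\nabla_{ea}$$
up to terms of order zero that vanish with $F$. The claim follows from these formulas and (\ref{cl}).
\end{proof}

\begin{lemma}\label{schur}
If matrix functions $Q,Q'$ on a connected open subset of $N$ satisfy $\DD Q=Q'\DD$, then both are equal to the same constant scalar.
\end{lemma}

\begin{proof}
Comparing symbols on a characteristic pair, we get $\gamma(\xi_e)Qs=0$. So $Q$ is a scalar function, by Lemma \ref{spin}(d). Applying both sides to constant spinors gives $L_uQ=0$ for all $u\in\m$, so $Q$ is constant. Then $Q'=Q$, because $\DD\psi$ can take any value at a given point.
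\end{proof}

\subsection{Proof of the main theorem}
{\it (2) implies (1).} By Lemma \ref{twist}, $\DD$ is integrable. By Lemma \ref{point}, it satisfies (\ref{I}) in every gauge, in particular in one where it is a lift of $\DD^{\h,\chi}$. Applying (\ref{I}) to pullbacks, we see that $\DD^{\h,\chi}$ is integrable.

If $k=2$ and the quotient has dimension $2n$, then $\h=\R\zeta$. Let $\eta$ be the $1$-form that annihilates $\cH$ and has $\eta(\zeta^\sharp)=1$. It is $\zeta^\sharp$-invariant, so $d\eta$ descends to the quotient. There it is a closed, nowhere vanishing multiple of $\omega$. Thus (C) holds.

\smallskip
{\it (1) implies (2).} Apply Theorems \ref{structure}, \ref{bundle} and \ref{flatness}. The fields $\tilde X(u)$ define a lift $\tilde D$ of $D$ to a neighborhood of $o$ in $N$, and $\tilde D$ commutes with $\zeta^\sharp$ for $\zeta\in\h$. The frames $\tilde X$ and $L$ of $\cH$ define the same flag structure. So a gauge transformation takes $\tilde D$ to an operator of the form $D'=\DD+Z'$.

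Let us call a function {\it basic} if it corresponds to a pullback from $M$ under this gauge transformation. By Lemma \ref{point}, $D'$ satisfies (\ref{I}) for all basic functions. We will use only characteristic pairs $(\xi,s)$ in which $\xi$ annihilates the orbits of $\h$. Their tangent spaces meet $\cH$ only in zero, so this puts no restriction on the vectors $\xi_e$.

First we determine the form of $Z'$. In the proof of Lemma \ref{symbol}, we can take $t$ pulled back from $M$ and $\psi_0$ basic. So (\ref{sym}) holds for $D'$. For the frame $L$, formula (\ref{w}) gives $w=\xi(L_{e\wedge f})\,\xi_e\in R_s$. Hence $\gamma(\xi_f)\gamma(\xi_e)Z'_es=0$, and Lemma \ref{spin}(c) shows that $Z'_e$ has values in $\gamma(V_\C)$. This means that $D'=D^\alpha$ for a $1$-form $\alpha$. The values $\alpha(L_z)$, $z\in\z$, are still free. We choose them so that
\begin{equation}\label{norm}
\sum_aF(e\otimes v_a,f\otimes v_a)=0\qquad\text{for all }e,f.
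\end{equation}

Next we show that $\alpha$ is closed. With $t$ and $\psi_0$ as above, the basic function $\psi=t\psi_0$ satisfies $D'\psi=0$ at the point considered. By Lemma \ref{linear}, applied on $M$, we may assume that $j^1(D'\psi)=0$ there, keeping $\psi$ basic and its $1$-jet unchanged. By (\ref{I}), the operator of Lemma \ref{twist} annihilates $\psi$ at this point. Therefore $\gamma(q)s=0$, that is, $q\in R_s$.

Taking $\xi_e=r$ and $\xi_f=0$, we get $F(e\otimes r,f\otimes r')=0$ for $r,r'\in R_s$. This holds for independent $e,f$, hence for all $e,f$. By Lemma \ref{spin}(a) and (\ref{norm}), $F$ vanishes on $\Lambda^2\m$. The equation $dd\alpha=0$ on $\Lambda^3\m$ now gives $F\circ\kappa=0$, so $F$ vanishes on $\z\otimes\m$. The same equation on $\Lambda^2\m\otimes\z$ shows that $F$ vanishes on $\Lambda^2\z$.

So $\alpha$ is locally exact, and a scalar gauge transformation takes $D'$ to $\DD$. The composite gauge transformation takes $\zeta^\sharp$, for $\zeta\in\h$, to operators $\cL_\zeta-Q_\zeta$ on the source and $\cL'_\zeta-Q'_\zeta$ on the target, where $Q_\zeta$ and $Q'_\zeta$ are matrix functions. These operators are intertwined by $\DD$, so $\DD Q_\zeta=Q'_\zeta\DD$. By Lemma \ref{schur}, $Q_\zeta$ and $Q'_\zeta$ are equal to a constant $\chi(\zeta)$. Both $\cL$ and $\cL-\chi$ are representations of $\h$, so $\chi$ is a character. Thus $D$ is the reduction $\DD^{\h,\chi}$.

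\smallskip
{\it Uniqueness.} Suppose that $D$ is equivalent to both $\DD^{\h_1,\chi_1}$ and $\DD^{\h_2,\chi_2}$. Then it has lifts to two neighborhoods $U_1,U_2$ of $o$, both gauge equivalent to $\DD$. Let $X_1(u)$ and $X_2(u)$ be their vector fields.

The frame $X_i$ identifies $TU_i/\cH$ with $\z$. Together with the projection to $TM$, this embeds the $\h_i$-invariant vector fields into the sections of $TM\oplus\z$. The image is spanned by the sections
$$(X(u),0)\quad\text{and}\quad\bigl([X(u),X(u')],\omega(u,u')\bigr),$$
so it does not depend on $i$. We obtain two Lie brackets on one module. Their difference $\delta$ is tensorial and vanishes on $\cH\times\cH$. The two Jacobi identities and the surjectivity of $\kappa$ show that $\delta$ vanishes if one argument lies in $\cH$. Since $\cH$ generates, the Jacobi identities then give $\delta=0$.

Hence pairs of corresponding invariant fields span an involutive distribution on $U_1\times_MU_2$. Its leaf through $(o,o)$ is the graph of a local diffeomorphism over $M$ that takes $X_1(u)$ to $X_2(u)$. This is an automorphism of the flag structure fixing $o$, so it is given by some $p\in P$. The fields $\zeta^\sharp$, $\zeta\in\h_i$, are exactly the vertical fields that commute with all $X_i(u)$. Therefore $p$ conjugates $\h_1$ to $\h_2$.

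The diffeomorphism identifies the two lifts, and so gives an equivalence of $\DD$ with itself covering $p$. By Lemma \ref{schur}, this equivalence is a constant multiple of the action of $p$. It follows that $p$ takes $\chi_1$ to $\chi_2$. This completes the proof of Theorem \ref{main}. \qed

\begin{corollary}
If $D$ is integrable, then $\dim M\le kn+\binom k2$. If {\rm(C)} holds as well, then $D$ is locally equivalent to an operator with real analytic coefficients.
\end{corollary}

\begin{corollary}
Let $M$ carry a regular normal parabolic geometry of type $(G,P)$. If some $k$-Dirac operator formed with an adapted frame of its distribution is integrable, then the geometry is flat.
\end{corollary}

\begin{proof}
Here $\dim M=\dim G/P$. So (C) is empty, and $\h=0$.
\end{proof}

\section{Solutions and the Dirac complex}

\subsection{Euclidean monogenic polynomials}
We need two known facts about the operator $D^x$. Proofs are included to have them in the required form.

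\begin{lemma}\label{stable}
Let $n\ge2k$. A homogeneous polynomial $\varphi$ is in the image of $D^x$ if $D^x_eD^x_e\varphi_f=D^x_fD^x_e\varphi_e$ for all $e,f$.
\end{lemma}

\begin{proof}
We can ignore the parameters $y'$ and use the full spinor space. Let $\mathcal U$ be the algebra generated by symbols $\mathbf y_e$, linear in $e\in E$, with relations $[\mathbf y_e^2,\mathbf y_f]=0$. It acts on spinor valued polynomials by $\mathbf y_i=\gamma(y_i)$. It is spanned by the products of a monomial in the central elements $\mathbf y_i\mathbf y_j+\mathbf y_j\mathbf y_i$ with a word $\mathbf y_{j_1}\cdots\mathbf y_{j_l}$, $j_1<\dots<j_l$. Each such product acts injectively.

By \cite[Theorem 1.1]{LS}, for $n\ge2k$ the space of spinor valued polynomials is the direct sum of the images of the monogenic polynomials under these products. So it is a free $\mathcal U$-module. Consequently, every relation $\sum_i\mathbf y_ip_i=0$ is a sum of relations $\mathbf y_f(\mathbf y_e^2p)-\mathbf y_e(\mathbf y_e\mathbf y_fp)=0$. The lemma is the adjoint statement with respect to the Fischer inner product.
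\end{proof}

The second fact is a form of Weyl's construction for spinors (compare \cite[Section 2.2]{SS}).

\begin{lemma}\label{waves}
Let $n$ be even. The homogeneous polynomial solutions of $D^x$ of degree $d$ are spanned by the functions $\xi^ds$, where $(\xi,s)$ is a characteristic pair.
\end{lemma}

\begin{proof}
Let $T_d\subset V_\C^{\otimes d}\otimes S$ be the joint kernel of the $d$ Clifford multiplications. By polarization, it suffices to show that $T_d$ is spanned by the spaces $R_s^{\otimes d}\otimes s$. Assume this for some $d$. Let $\sigma=(\frac12,\dots,\frac12)$ be the highest weight of $S$. By Schur--Weyl duality, $T_d=\bigoplus_\lambda[\lambda]\otimes V_{\lambda+\sigma}$. Here $\lambda$ runs over the partitions of $d$ with at most $m$ parts, and $[\lambda]$ is the corresponding module of the symmetric group.

The highest weights of $T_{d+1}\subset V_\C\otimes T_d$ have the form $\lambda+\sigma\pm\epsilon_i$. Consider the mixed term of the Casimir operator on this tensor product. All metric contractions vanish on $T_{d+1}$, so this term acts there as $\frac12+\sum_{j\le d}(j,d+1)$. On the part of type $[\lambda]$, its eigenvalues are therefore $\frac12+c$, where $c$ is the content of a box that can be added to $\lambda$. In particular $c\ge-m$, with equality only if $\lambda_m>0$.

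On a component of highest weight $\lambda+\sigma-\epsilon_i$, the usual formula for the Casimir eigenvalues gives $c=i-2m-\lambda_i$. So $c\le-m$, with equality only if $i=m$ and $\lambda_m=0$. Hence only the weights $\lambda+\sigma+\epsilon_i$ occur. Their coordinate sum is $d+1+\frac m2$. All vectors of such weights lie in $R_s^{\otimes(d+1)}\otimes s$, where $s$ is the highest weight vector of $S$.
\end{proof}

\subsection{The complex}
Let $\mathcal P=\C[\xi_{ia}]$. Let $\mathcal N$ be the quotient of $\mathcal P\otimes S^*$ by the submodule generated by the rows of the matrices $\gamma(\xi_i)$. The Euclidean Dirac complex is given by the matrices in the minimal graded free resolution of $\mathcal N$.

A {\it Dirac complex} for $D$ is a complex of differential operators that starts with $D$ and has these matrices as its principal symbols. Here $\xi_{ia}$ is the symbol of $X_{ia}$, and the orders of the entries are prescribed by the grading.

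\begin{theorem}\label{complex}
Let $n\ge5$ be even or at least $2k$, and let $D$ satisfy {\rm(C)}. The following are equivalent.
\begin{enumerate}
\item $D$ is locally equivalent to a reduction of $\DD$.
\item For each $x\in M$, every homogeneous polynomial solution of $D^x$ is the leading Taylor term of a local solution of $D\psi=0$.
\item Near each point, $D$ has a Dirac complex.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold for all $n\ge5$.
\end{theorem}

\begin{proof}
{\it (2) implies (3).} Let $\mathcal D$ be the ring of germs of differential operators at a point. Let $I\subset\mathcal D\otimes S^*$ be the submodule generated by the rows of $D$. An element of $I$ of order $d$ annihilates all local solutions. By (2), its symbol at each nearby point $x$ annihilates all solutions of $D^x$ of degree $d$. So this symbol is a combination of the rows of the symbol of $D$.

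It follows that $\mathrm{gr}\bigl((\mathcal D\otimes S^*)/I\bigr)=\mathrm{gr}\,\mathcal D\otimes_{\mathcal P}\mathcal N$. The ring $\mathrm{gr}\,\mathcal D$ is free over $\mathcal P$, so the resolution of $\mathcal N$ induces a free resolution of this module. A graded free resolution of the associated graded module lifts to a filtered free resolution (\cite[Chapter 2]{Bjork}). The lift is a Dirac complex.

\smallskip
{\it (3) implies (1).} By Lemma \ref{linear}, the symbol of $D$ has no syzygies of degree less than two. So the quadratic syzygies (\ref{flat}) and their polarizations are constant linear combinations of the symbols of the second order rows of the next operator. Since that operator annihilates the image of $D$, we see that $D$ is integrable. Theorem \ref{main} applies.

\smallskip
{\it (1) implies (2).} We first construct a formal solution at $x$ with a prescribed leading term.

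Let $n\ge2k$. Suppose that $D\psi$ has leading term $\varphi$ of degree $l$. Taking the terms of degree $l-2$ in $C_{e,f}\psi=\sum A_iD_i\psi$, we see that $\varphi$ satisfies the hypothesis of Lemma \ref{stable}. So we can remove $\varphi$ by adding to $\psi$ a term of degree $l+1$, and repeat.

Let $n$ be even and $D=\DD^{\h,\chi}$, with $x$ the image of $o$. We use the elementary solutions suggested by the twistor correspondence of \cite{Sa2}. Let $(\xi,s)$ be a characteristic pair for $\DD$ at $o$. The space $E\otimes R_s$ is an abelian subalgebra of $(\g_-)_\C$, and $\xi$ annihilates it. So there is an analytic function $t$ with $t(o)=0$, $dt(o)=\xi$ and $L_ut=0$ for all $u\in E\otimes R_s$. Since $R_s^\perp=R_s$, we have $\DD(t^ds)=0$.

Let $\mathcal S$ be the space of formal solutions of $\DD$ at $o$, filtered by the order of vanishing. By Lemma \ref{waves}, $\mathrm{gr}\,\mathcal S$ consists of all polynomial solutions of $\DD^o$. The algebra $\h$ acts on $\mathcal S$ by $\cL-\chi$. On $\mathrm{gr}\,\mathcal S$, this induces differentiation along the vectors $\zeta^\sharp(o)$, which can be included among the parameter directions $y'$.

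Take $\psi\in\mathcal S$ whose leading term is the pullback of the prescribed polynomial. The leading term of the cocycle $\zeta\mapsto(\cL_\zeta-\chi(\zeta))\psi$ is a closed polynomial $1$-form in these parameter directions. It is therefore exact, and can be removed by adding to $\psi$ an element of $\mathcal S$ of higher order. Repeating this, we get an invariant element of $\mathcal S$. It is the required formal solution of $D$.

In both cases, we see by subtracting leading terms that every $l$-jet with $j_x^{l-1}(D\psi)=0$ is the jet of a formal solution. The dimension of the space of such jets does not depend on $x$. So $D$ is formally integrable. It is also analytic. By \cite{Goldschmidt}, each such jet is the jet of an analytic solution.
\end{proof}

\section{Examples}

\subsection{Reductions of dimension $kn$}
These correspond to subalgebras of dimension $\binom k2$, and the operator is then overdetermined elliptic.

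\begin{example}
For $\h=\g_{-2}$ and $\chi=0$, we get the Dirac operator on $(\R^n)^k$. This is the reduction used in \cite{Franek}. A nonzero $\chi$ twists it by a line bundle whose curvature is the constant $2$-form $\chi\circ\omega$, up to sign.
\end{example}

\begin{example}
An isotropic $k$-plane is the graph of an isometric embedding $x:\R^k\to\R^{n+k}$. So $G/P$ is a Stiefel manifold, and $\cH$ is the kernel of $x^Tdx$. The algebra $\so(k)$, acting on $\R^k$, is transversal to $\cH$. It gives integrable operators locally on the Grassmannian of $k$-planes in $\R^{n+k}$.
\end{example}

\begin{example}
Let $k=3$ and $n=4l-3$ with $l\ge2$. Identify $\R^{n+3}=\mathbb H^l$ and $\R^3=\mathrm{Im}\,\mathbb H$. Let $q\in\mathrm{Sp}(1)$ act on $G/P$ by $x\mapsto q\circ x\circ\mathrm{Ad}(q)^{-1}$. The group $\mathrm{Sp}(1)$ is simply connected, so it acts through $G$.

The action is free, because $\mathrm{Ad}(q)$ always fixes a nonzero vector, while $q\ne1$ fixes no nonzero vector of $\mathbb H^l$. For a unit imaginary quaternion $\zeta$, the value of $x^Tdx$ on its generator is $x^T\zeta x-\mathrm{ad}(\zeta)$. This is nonzero, because the first term has operator norm at most $1$ and the second has norm $2$.

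So the quotient is a compact manifold of dimension $3n$. It carries a globally defined operator between vector bundles that is locally an integrable $3$-Dirac operator. The homotopy sequence shows that the quotient is $2$-connected, so it is not a Grassmannian. Theorem \ref{complex} applies to it for $l\ge3$.
\end{example}

\subsection{Necessity of the assumptions}
\begin{example}\label{exotic}
Condition (C) does not follow from integrability. Let $\phi\ne0$ be any $3$-form on $V$. On $V\times V$, put
$$X_{1a}=\frac{\partial}{\partial y_{1a}}+\frac12\sum_{b,c}\phi_{bac}\,y_{1b}\frac{\partial}{\partial y_{2c}},\qquad X_{2a}=\frac{\partial}{\partial y_{2a}},\qquad Z=0 .$$
Then $[X_{1a},X_{1b}]=\sum_c\phi_{abc}X_{2c}$, and the fields $X_{2c}$ commute with all the others. So $[D_2^2,D_1]=0$, and (\ref{cl}) gives
$$[D_1^2,D_2]=2\sum_{a,b,c}\phi_{abc}\,\gamma_bX_{2a}X_{2c}=0 .$$
Every $C_{e,f}$ is a linear combination of these two commutators, so $D$ is integrable. But $d(t\omega)(X_{1a},X_{1b},X_{1c})=3t\phi_{abc}$ for every function $t$. Hence (C) fails, and $D$ is not a reduction of $\DD$.
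\end{example}

\begin{remark}
The assumption $n\ge5$ cannot be weakened to $n\ge4$. For $n=4$, the complexes of \cite{Baston} exist locally on all quaternionic manifolds, and these depend on arbitrary functions.
\end{remark}

\begin{remark}
For $n$ odd, the condition $\mathrm{tr}\,Z_e=0$ was not used in Sections 3 and 4. So the vector fields of an integrable operator satisfying (C) are those of a reduction even if a mass term is present. The condition is needed for the statement about the operator itself, since adding constant scalars to the Euclidean $D_i$ preserves integrability.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Baston} R. J. Baston, {\it Quaternionic complexes}, J. Geom. Phys. 8 (1992), 29--52.
\bibitem{Bjork} J.-E. Bj\"ork, {\it Rings of Differential Operators}, North-Holland, 1979.
\bibitem{CaSch} M. Cahen, L. J. Schwachh\"ofer, {\it Special symplectic connections}, J. Differential Geom. 83 (2009), 229--271.
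\bibitem{CaSa} A. \v Cap, T. Sala\v c, {\it Parabolic conformally symplectic structures I, II, III}, arXiv:1605.01161, arXiv:1605.01897, arXiv:1701.01306.
\bibitem{CaSl} A. \v Cap, J. Slov\'ak, {\it Parabolic Geometries I: Background and General Theory}, American Mathematical Society, 2009.
\bibitem{CSSS} F. Colombo, I. Sabadini, F. Sommen, D. C. Struppa, {\it Analysis of Dirac Systems and Computational Algebra}, Birkh\"auser, 2004.
\bibitem{Franek} P. Franek, {\it Several Dirac operators in parabolic geometry}, doctoral thesis, arXiv:0708.1244.
\bibitem{Goldschmidt} H. Goldschmidt, {\it Existence theorems for analytic linear partial differential equations}, Ann. of Math. 86 (1967), 246--270.
\bibitem{Kostant} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem{LS} R. L\'avi\v cka, V. Sou\v cek, {\it Fischer decomposition for spinor valued polynomials in several variables}, arXiv:1708.01426.
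\bibitem{Mackenzie} K. C. H. Mackenzie, {\it General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.
\bibitem{NN} A. Newlander, L. Nirenberg, {\it Complex analytic coordinates in almost complex manifolds}, Ann. of Math. 65 (1957), 391--404.
\bibitem{Sa1} T. Sala\v c, {\it $k$-Dirac operator and parabolic geometries}, arXiv:1201.0355.
\bibitem{Sa2} T. Sala\v c, {\it $k$-Dirac complexes}, SIGMA 14 (2018), 012.
\bibitem{Sa3} T. Sala\v c, {\it Resolution of the $k$-Dirac operator}, arXiv:1705.10168.
\bibitem{Salamon} S. M. Salamon, {\it Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 31--55.
\bibitem{SS} S. V Sam, A. Snowden, {\it Infinite rank spinor and oscillator representations}, arXiv:1604.06368.
\end{thebibliography}

\end{document}
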